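\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\TR}{TR}
\newcommand{\A}{\mathcal{A}_\theta}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Cl}{C\ell}
\newcommand{\tb}{\bar{\mathbf{t}}}
\newcommand{\can}{\Sigma^{\mathrm{can}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A discrete Euler operator and the classification of traces on the noncommutative torus}
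\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of L\'evy, Neira Jim\'enez and Paycha which characterises the noncommutative residue and the canonical trace on noncommutative tori, for operators of fixed order as well as for all integer or all non--integer orders. The proof takes place on the lattice $\Z^n$. A polynomial in one difference operator lowers the order of a symbol without changing its value under any trace. The same polynomial expresses the canonical trace as an absolutely convergent series.
\end{abstract}

\tableofcontents

\section{Introduction}

Classical pseudodifferential operators on a closed connected manifold of dimension $n\geq2$ carry two distinguished traces, the noncommutative residue \cite{W} in integer orders and the canonical trace \cite{KV} in non--integer orders. Each is unique up to a factor; see \cite{FGLS,MSS}, and \cite{LN} for operators of fixed order.

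On the noncommutative two--torus, the residue was characterised by Fathizadeh and Wong \cite{FW}. L\'evy, Neira Jim\'enez and Paycha \cite{LNP} built both traces in every dimension from symbols defined on $\Z^n$. Their main result \cite[Theorem 6.6]{LNP} classifies the exotic traces in integer orders $\geq-n$ and the $\ell^1$--continuous traces in all other orders. Its proof carries linear forms over to symbols on $\R^n$ by extension maps, derives Stokes' property from translation invariance as in \cite{Pa}, and then uses Euler's identity on each homogeneous component.

The closest later work is by Ponge \cite{Po}, who removed the two assumptions for traces defined on all integer or all non--integer orders. He works with symbols on $\R^n$. He first writes an operator, up to its residue, as a sum of commutators modulo smoothing operators, and then treats the smoothing operators with the help of a result of Guillemin. The canonical trace is constructed by analytic continuation in the recent paper \cite{LP}.

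The purpose of this article is to prove the theorem of \cite{LNP} by a finite computation. A trace is determined by its restriction to scalar symbols, and this restriction vanishes on finite differences. It therefore vanishes on the range of
\[
 Ef(k)=\sum_{j=1}^n\big((k_j+1)f(k)-k_jf(k-e_j)\big).
\]
On symbols of order $m$, the operator $E$ is multiplication by $m+n$ modulo lower order. Hence
\[
 \prod_{i=0}^{N-1}\Big(1-\frac{E}{m+n-i}\Big)f
\]
has order $m-N$ and the same trace as $f$. If no denominator ever vanishes, we reach a summable symbol, whose sum is the canonical trace. Otherwise we stop at order $-n$, where the residue appears. There is no passage from differences to derivatives, no asymptotic summation of symbols, no symbolic expansion of products and no regularised integral. Apart from calculus, the proof uses only the solvability of Poisson's equation on the sphere.

Several ingredients are borrowed. The reduction to scalar symbols through brackets with the generators and the derivations goes back to \cite{FW,LNP} and is also used in \cite{Po}. The treatment of summable symbols is that of \cite[Lemma 5.19]{LNP}. The use of Euler's identity and of the spherical Laplacian comes from \cite{FGLS,MSS}, and Higson \cite{H} lowers orders by iterated commutators to continue zeta functions. The commutation relation behind Lemma \ref{lem:euler} $(iii)$ belongs to the umbral calculus \cite{DMS}. For sequences on the half--line, $E$ is the inverse of the Ces\`aro mean, polynomials in which were used by Stone \cite{St} to sum divergent series. Our contribution is to see that this one operator both constructs the canonical trace and classifies the traces.

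Section \ref{sec:prelim} fixes the definitions, Section \ref{sec:euler} introduces $E$, and Section \ref{sec:class} proves the classification (Theorem \ref{thm:main}) and checks that our definitions agree with those of \cite{LNP}. Section \ref{sec:compl} is not needed for the theorem. It proves the trace property of the two functionals and recovers Ponge's improvement, in fixed order too. No result of \cite{LNP} or \cite{Po} is used. Statements of \cite{LNP} are numbered as in its arXiv version.

\section{Preliminaries on toroidal symbols}
\label{sec:prelim}

Throughout, $n\geq2$, $\Z_n:=\Z\cap[-n,+\infty[$ and $\langle k\rangle:=(1+|k|^2)^{1/2}$. Let $\theta$ be a real antisymmetric $n\times n$ matrix. The algebra $\A$ consists of the series $a=\sum_{l\in\Z^n}a_lU_l$ for which all the seminorms $\sup_l\langle l\rangle^r|a_l|$ are finite, with the product $U_kU_l=e^{-\pi i\langle k,\theta l\rangle}U_{k+l}$. In particular $U_lU_{-l}=U_0=1$. The letter $\B$ stands for $\A$ or $\C$.

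\begin{defn}
\label{def:classical}
For $m\in\C$, the space $CS^m_\B$ of \emph{classical symbols of order $m$} consists of the maps $\sigma:\Z^n\to\B$ for which there are smooth maps $\sigma_{[m-i]}:\R^n\setminus\{0\}\to\B$, positively homogeneous of degree $m-i$, such that
\begin{equation}
\label{eq:classical}
 \sigma(k)=\sum_{i=0}^{N-1}\sigma_{[m-i]}(k)+O\big(|k|^{\Real m-N}\big)\qquad(|k|\to\infty)
\end{equation}
for every $N\geq0$ and in every seminorm of $\B$.
\end{defn}

The components are unique: $\sigma_{[m]}(k)=\lim_{q\to\infty}q^{-m}\sigma(qk)$, rational directions are dense in the sphere, and one continues by induction. The kernel of $\sigma\mapsto\sigma_{[m]}$ is $CS^{m-1}_\B$. We put $\sigma_{[s]}=0$ for the degrees $s$ which do not occur in \eqref{eq:classical}. The sets $CS^{\Z_n}_\B$, $CS^{\notin\Z}_\B$, $CS^{\notin\Z_n}_\B$ and $CS^{<-n}_\B$ are the unions of the $CS^m_\B$ over $m\in\Z_n$, $m\notin\Z$, $m\notin\Z_n$ and $\Real m<-n$ respectively.\footnote{Each of these sets thus contains the rapidly decreasing symbols. In \cite[Definition 4.12]{LNP} the set $CS^{\notin\Z}$ is written as a complement, but it is used as the union. Without the rapidly decreasing symbols, nothing would relate different classes of orders modulo $\Z$.}

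We write $\sigma(k)=\sum_l\sigma_l(k)U_l$ and $\tb\sigma:=\sigma_0$, and we identify a scalar symbol $f$ with $fU_0$. Let $\one_k$ be the indicator function of the point $k$, which is a symbol of every order. Set $T_l\sigma:=\sigma(\cdot+l)$ and $\Delta_j:=T_{e_j}-1$. Taylor's formula, applied to the components in \eqref{eq:classical}, shows that $T_l$ preserves $CS^m_\B$ and the leading component, and that
\begin{equation}
\label{eq:taylor}
 \Delta_j\,CS^{m+1}_\B\subset CS^m_\B,\qquad
 (\Delta_j\sigma)_{[s]}=\sum_{r\geq1}\frac1{r!}\,\partial_j^r\sigma_{[s+r]},
\end{equation}
the sum being finite.

The operator $\Op_\theta(\sigma)$ on $\A$ sends $\sum_ka_kU_k$ to $\sum_ka_k\sigma(k)U_k$, so it determines $\sigma$. Evaluating on $U_k$, one sees that composition of operators corresponds to the product
\begin{equation}
\label{eq:star}
 (\sigma\circ_\theta\tau)(k)=\sum_l\tau_l(k)\,\sigma(k+l)\,U_l .
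\end{equation}
We put $\{\sigma,\tau\}_\theta:=\sigma\circ_\theta\tau-\tau\circ_\theta\sigma$ and $\Cl^m_\theta:=\Op_\theta(CS^m_{\A})$, and likewise for the unions.

\begin{defn}[{\cite[Section 5.1]{LNP}}]
\label{def:forms}
Let $S$ be a space $CS^m_\B$ or one of the above unions, and let $\lambda$ be a form on $S$ which is linear in each order. It is called
\begin{itemize}
\item a \emph{trace} (for $\B=\A$) if it vanishes on every bracket of two classical symbols which lies in $S$;
\item \emph{exotic} if it vanishes on $S\cap CS^{<-n}_\B$;
\item \emph{$\ell^1$--continuous} if it is continuous on $S\cap CS^s_\B$ for the topology of $\ell^1(\Z^n,\B)$ whenever $\Real s<-n$.
\end{itemize}
A \emph{leading symbol form} on $CS^m_{\A}$ is a form $\sigma\mapsto L((\tb\sigma)_{[m]})$ with $L$ linear. A form $\lambda$ on operators is a trace, exotic or \emph{$\mathcal L^1$--continuous} if $\lambda\circ\Op_\theta$ is a trace, exotic or $\ell^1$--continuous.
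\end{defn}

The \emph{noncommutative residue} is defined in integer orders by
\[
 \res f:=\int_{\Sph}f_{[-n]}\,dS,\qquad \res_\theta:=\res\circ\,\tb,\qquad \Res_\theta:=\res_\theta\circ\Op_\theta^{-1}.
\]

\section{Traces and the discrete Euler operator}
\label{sec:euler}

\subsection{From traces to linear forms on scalar symbols}

The space of \emph{discrete divergences} of order $m$ is
\[
 \D^m:=\Delta_1CS^{m+1}_\C+\dots+\Delta_nCS^{m+1}_\C\ \subset\ CS^m_\C .
\]

\begin{lem}
\label{lem:reduction}
Let $\lambda$ be a trace on $CS^m_{\A}$ and let $\mu$ be its restriction to $CS^m_\C$. Then $\lambda=\mu\circ\tb$, and $\mu$ vanishes on $\D^m$.
\end{lem}

\begin{proof}
Define a continuous linear map $R_j$ on $\A$ by $R_jU_0=0$ and $R_jU_l=l_j|l|^{-2}U_l$ for $l\neq0$. Applied pointwise, it preserves $CS^m_{\A}$. By \eqref{eq:star}, the bracket with the symbol $k_j$ multiplies the coefficient of $U_l$ by $l_j$. So for $\sigma\in CS^m_{\A}$,
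\begin{equation}
\label{eq:br1}
 \sigma-\tb\sigma=\sum_{j=1}^n\{k_j,R_j\sigma\}_\theta .
\end{equation}
For $g\in CS^{m+1}_\C$, formula \eqref{eq:star} also gives
\begin{equation}
\label{eq:br2}
 \Delta_jg=\{gU_{-e_j},U_{e_j}\}_\theta .
\end{equation}
All these brackets lie in $CS^m_{\A}$, so $\lambda$ vanishes on them.
\end{proof}

\subsection{Lowering the order}

The \emph{discrete Euler operator} acts on scalar symbols by
\begin{equation}
\label{eq:E}
 Ef:=\sum_{j=1}^n\Delta_j\big(k_j\,T_{-e_j}f\big)=nf+\sum_{j=1}^nk_j\,T_{-e_j}\Delta_jf .
\end{equation}

\begin{lem}
\label{lem:euler}
Let $f\in CS^m_\C$. Then
\[
 (i)\ \ Ef\in\D^m,\qquad (ii)\ \ (E-m-n)f\in CS^{m-1}_\C,\qquad (iii)\ \ E\Delta_jf=\Delta_j(E-1)f .
\]
\end{lem}

\begin{proof}
The first expression in \eqref{eq:E} gives $(i)$. The second, with \eqref{eq:taylor} and Euler's identity, gives
\[
 (Ef)_{[m]}=nf_{[m]}+\sum_j\xi_j\partial_jf_{[m]}=(m+n)f_{[m]},
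\]
which is $(ii)$. Finally, $\Delta_j$ commutes with $k_i$ for $i\neq j$, and $\Delta_jk_j=k_j\Delta_j+T_{e_j}$ as operators. The second expression therefore yields $\Delta_jE=E\Delta_j+\Delta_j$, which is $(iii)$.
\end{proof}

For $N\geq0$ and $m+n\notin\{0,\dots,N-1\}$, we set
\[
 p_{m,N}(x):=\prod_{i=0}^{N-1}\Big(1-\frac{x}{m+n-i}\Big).
\]
Applying $(ii)$ to one factor after another, and using $(i)$ with $p_{m,N}(0)=1$, we obtain
\begin{equation}
\label{eq:key}
 p_{m,N}(E)f\in CS^{m-N}_\C\quad\text{and}\quad f-p_{m,N}(E)f\in\D^m\qquad\text{for all }f\in CS^m_\C .
\end{equation}

\begin{prop}
\label{prop:forms}
(i) For $m\in\Z$, the residue vanishes on $\D^m$.

(ii) Let $m\notin\Z_n$ and $f\in CS^m_\C$. Choose a polynomial $p$ with $p(0)=1$ and $p(E)f\in CS^{<-n}_\C$, for instance $p_{m,N}$ with $N>\Real m+n$. Then
\begin{equation}
\label{eq:can}
 \can f:=\sum_{k\in\Z^n}\big(p(E)f\big)(k)
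\end{equation}
does not depend on $p$. The linear form $\can$ is the ordinary sum on $CS^{<-n}_\C$, and it vanishes on $\D^m$.
\end{prop}

\begin{proof}
$(i)$ By \eqref{eq:taylor}, $(\Delta_jg)_{[-n]}=\partial_jh$ with $h$ homogeneous of degree $1-n$. The integral of $\partial_jh$ over the shell $1\leq|\xi|\leq2$ equals $\log2\int_{\Sph}\partial_jh\,dS$. It vanishes by the divergence theorem, since the two boundary terms cancel by homogeneity.

$(ii)$ If $\Real s<-n$, the ordinary sum vanishes on $\D^s$. Indeed, any $g\in CS^{s+1}_\C$ tends to zero at infinity, and the absolutely convergent series $\sum_k\Delta_jg(k)$ telescopes in $k_j$. By Lemma \ref{lem:euler} $(i)$, any $q(E)$ with $q(0)=1$ thus preserves sums on $CS^{<-n}_\C$. For two choices $p$ and $q$ we get
\[
 \sum_kp(E)f=\sum_kq(E)p(E)f=\sum_kq(E)f .
\]
One $p$ serves for all of $CS^m_\C$, so $\can$ is linear, and $p=1$ serves on $CS^{<-n}_\C$.

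Now let $g\in CS^{m+1}_\C$ and $N>\Real m+n$. By Lemma \ref{lem:euler} $(iii)$,
\[
 p_{m,N}(E)\,\Delta_jg=\Delta_j\prod_{i=0}^{N-1}\frac{m+1+n-i-E}{m+n-i}\;g .
\]
This lies in $\D^{m-N}$ by Lemma \ref{lem:euler} $(ii)$, so its sum is zero.
\end{proof}

The \emph{canonical discrete sum} on $CS^{\notin\Z_n}_{\A}$ and the \emph{canonical trace} on $\Cl^{\notin\Z_n}_\theta$ are
\[
 \can_\theta:=\can\circ\tb,\qquad\TR_\theta:=\can_\theta\circ\Op_\theta^{-1}.
\]

\section{Classification of traces on symbols and operators}
\label{sec:class}

\subsection{Main classification result}

The following is \cite[Theorem 6.6]{LNP}. In items 1 and 2 that theorem allows an additional leading symbol term, which turns out to be unnecessary.

\begin{thm}
\label{thm:main}
Let $m\in\C$.
\begin{enumerate}
\item Every exotic trace on $CS^m_{\A}$ with $m\in\Z_n$, or on $CS^{\Z_n}_{\A}$, is a multiple of $\res_\theta$.
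\item Every exotic trace on $\Cl^m_\theta$ with $m\in\Z_n$, or on $\Cl^{\Z_n}_\theta$, is a multiple of $\Res_\theta$.
\item Every $\ell^1$--continuous trace on $CS^m_{\A}$ with $m\notin\Z_n$, or on $CS^{\notin\Z}_{\A}$, is a multiple of $\can_\theta$.
\item Every $\mathcal L^1$--continuous trace on $\Cl^m_\theta$ with $m\notin\Z_n$, or on $\Cl^{\notin\Z}_\theta$, is a multiple of $\TR_\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
Items 2 and 4 are items 1 and 3 read through $\Op_\theta$. By Lemma \ref{lem:reduction}, a trace on $CS^m_{\A}$ is of the form $\mu\circ\tb$, where $\mu$ vanishes on $\D^m$. Let $f\in CS^m_\C$.

\medskip
\emph{Item 3.} Since $\one_{k-e_j}-\one_k=\Delta_j\one_k\in\D^m$, the number $c:=\mu(\one_k)$ is independent of $k$. Take $N>\Real m+n$ and $h:=p_{m,N}(E)f$. The symbol $h$ is the $\ell^1$--limit in $CS^{m-N}_\C$ of its finitely supported truncations. Hence \eqref{eq:key} and continuity give
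\[
 \mu(f)=\mu(h)=c\sum_kh(k)=\mu(\one_0)\,\can f .
\]

\emph{Item 1.} Take $N=m+n$ and $h:=p_{m,N}(E)f\in CS^{-n}_\C$. By \eqref{eq:key} and Proposition \ref{prop:forms} $(i)$, we have $\mu(f)=\mu(h)$ and $\res f=\res h$. Put $b:=\res f/|\Sph|$, so that $h_{[-n]}-b$ has mean zero on $\Sph$.

Since $n\geq2$, every smooth function of mean zero on $\Sph$ is the spherical Laplacian of a smooth function, as one sees by expanding in spherical harmonics. Write $h_{[-n]}-b=\Delta_{\Sph}u$ on the sphere, and set $w(\xi):=|\xi|^{2-n}u(\xi/|\xi|)$, $w(0):=0$. In polar coordinates, for $\xi\neq0$,
\[
 \sum_j\partial_j^2w=|\xi|^{-n}(\Delta_{\Sph}u)(\xi/|\xi|)=h_{[-n]}-b\,|\xi|^{-n}.
\]
Restricting $w$ to $\Z^n$ and using \eqref{eq:taylor}, we get
\[
 h-b\,\langle k\rangle^{-n}-\sum_j\Delta_j^2w\ \in\ CS^{-n-1}_\C .
\]
As $\mu$ is exotic and $\sum_j\Delta_j^2w\in\D^{-n}\subset\D^m$, it follows that
\[
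 \mu(f)=\frac{\mu(\langle k\rangle^{-n})}{|\Sph|}\,\res f .
\]

In both cases the constant is the value of the trace on one symbol which does not depend on $m$. This proves the statements on the unions.
\end{proof}

\subsection{Leading symbol forms}

The proof used only the brackets \eqref{eq:br1} and \eqref{eq:br2}, and the second involves a symbol of order $m+1$. Definition \ref{def:forms} allows this, as does \cite[Definition 5.4 and Lemma 5.10 $(iii)$]{LNP}. Leading symbol forms appear if one allows only symbols of order $m$, and the same proof covers that weaker hypothesis.

\begin{cor}
\label{cor:leading}
Let $\lambda$ be a linear form on $CS^m_{\A}$ which vanishes on $\{k_j,\sigma\}_\theta$ and $\{\sigma,U_{e_j}\}_\theta$ for all $\sigma\in CS^m_{\A}$ and all $j$.

(i) If $m\in\Z_n$ and $\lambda$ is exotic, it is a leading symbol form plus a multiple of $\res_\theta$.

(ii) If $m\notin\Z_n$ and $\lambda$ is $\ell^1$--continuous, it is a leading symbol form plus a multiple of $\can_\theta$.
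\end{cor}

\begin{proof}
By \eqref{eq:br1} and \eqref{eq:br2}, $\lambda=\mu\circ\tb$ with $\mu(\D^{m-1})=0$. The proof of Theorem \ref{thm:main}, in order $m-1$, shows that $\mu$ is a multiple of $\res$, respectively of $\can$, on $CS^{m-1}_\C$. In case $(i)$ with $m=-n$ this holds trivially, both forms being zero there. After subtracting this multiple we are left with a form which vanishes on $CS^{m-1}_\C$, and so depends only on $f_{[m]}$.
\end{proof}

\begin{rk}
Leading symbol forms satisfy the hypothesis of the corollary, because $\tb\{k_j,\sigma\}_\theta=0$ and $\tb\{\sigma,U_{e_j}\}_\theta=\Delta_j\sigma_{-e_j}$. For $\Real m\geq-n$ they are exotic, hence $\ell^1$--continuous. They cannot then be omitted from $(ii)$, and they should be added to the fixed order statement of \cite[Theorem 5.20 $(ii)$]{LNP}. For $m\neq-n$, however, Lemma \ref{lem:euler} shows that a non--zero leading symbol form does not vanish on $\D^m$. It is therefore not a trace in the sense of Definition \ref{def:forms}, and the main theorem of \cite{LNP} holds as stated.
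\end{rk}

\subsection{Comparison with the definitions by extension maps}

It remains to see that our symbols and functionals are those of \cite{LNP}. There, a toroidal symbol of order $r\in\R$ is a map with $\Delta^\beta\sigma(k)=O(\langle k\rangle^{r-|\beta|})$ for all $\beta$. An \emph{extension map} $e$ linearly extends such symbols to symbols of the same order on $\R^n$, and commutes with the $T_l$. It is \emph{normalised} if $\int e(f)=\sum_kf(k)$ for $r<-n$. Classical symbols are the asymptotic sums of toroidal symbols whose extensions are homogeneous modulo smoothing symbols. The residue and the canonical sum of $\sigma$ are obtained by applying to $f=\tb\sigma$ the forms
\[
 f\mapsto\int_{\Sph}e(f)_{[-n]}\,dS\qquad\text{and}\qquad\nu:f\mapsto\underset{R\to\infty}{\mathrm{f.p.}}\int_{|\xi|\leq R}e(f),
\]
where $e$ is normalised and $\mathrm{f.p.}$ is the constant term of the asymptotic expansion in $R$.

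\medskip
\emph{Symbols and residue.} We use the known fact \cite[Section 4.5]{RT} that a symbol $F$ of order $r$ on $\R^n$ which vanishes on $\Z^n$ is smoothing. Here is a proof. The Taylor polynomial of $F(k+\cdot)$ of degree $<N$ is $O(\langle k\rangle^{r-N})$ on the finite set $\{0,\dots,N-1\}^n$, and its values there determine its coefficients linearly. So $\partial^\beta F(k)=O(\langle k\rangle^{r-N})$ for $|\beta|<N$, and Taylor's formula extends this bound to $k+[0,1]^n$.

Classical symbols in the sense of \cite{LNP} satisfy \eqref{eq:classical} by restriction to $\Z^n$. Conversely, elements of $CS^s_\B$ are toroidal symbols of order $\Real s$ by \eqref{eq:taylor}. Let $\sigma\in CS^m_\B$, and let $\chi$ be smooth, zero near $0$ and equal to $1$ for $|\xi|\geq1$. Then $\sigma$ is the asymptotic sum of the restrictions of the $\chi\sigma_{[m-i]}$. By the fact above, $e$ returns these functions modulo smoothing symbols. So $\sigma$ is classical in the sense of \cite{LNP} and $e(\sigma)\sim\sum_i\chi\sigma_{[m-i]}$. In particular the two residues agree.

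\medskip
\emph{Canonical sum.} Let $m\notin\Z_n$ and $g\in CS^{m+1}_\C$. Then $e(\Delta_jg)=\partial_jH$, where $H:=\int_0^1e(g)(\cdot+te_j)\,dt$ is classical of order $m+1$ on $\R^n$. The integral
\[
 \int_{|\xi|\leq R}\partial_jH=R^{n-1}\int_{\Sph}H(R\omega)\,\omega_j\,dS
\]
has an expansion in the powers $R^{m+n-i}$, $i\geq0$, none of which is constant. Thus $\nu$ vanishes on $\D^m$. Since $\nu$ is the ordinary sum on $CS^{<-n}_\C$, \eqref{eq:key} gives $\nu=\can$.

\section{Trace property and automatic continuity}
\label{sec:compl}

The proof of the classification is complete. We add two complements, both of which follow from a telescoping lemma.

Equip $CS^m_\C$ with the $C^r(\Sph)$--norms of the components and with the norms
\[
 \sup_k\,\langle k\rangle^{N-\Real m}\Big|f(k)-\sum_{i<N}f_{[m-i]}(k)\Big|,
\]
the components being set to zero at $k=0$. This makes it a Fr\'echet space, and pointwise multiplication of symbols is continuous. Each seminorm of $T_lf$ is bounded by a power of $\langle l\rangle$ times a finite sum of seminorms of $f$. To see this, use Taylor's formula for $|k|\geq2|l|$, and note that for $|k|<2|l|$ the weight and all the terms are polynomially bounded in $l$.

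\begin{lem}
\label{lem:telescope}
If the family $(f_l)_{l\in\Z^n}$ decreases rapidly in each seminorm of $CS^{m+1}_\C$, then $\sum_l(T_l-1)f_l\in\D^m$.
\end{lem}

\begin{proof}
Following a shortest lattice path from $0$ to $l$, write $T_l-1=\sum_j\Delta_jQ_{j,l}$, where $Q_{j,l}$ is a signed sum of $|l_j|$ translations by vectors of length at most $|l|$. The series $g_j:=\sum_lQ_{j,l}f_l$ converges in $CS^{m+1}_\C$, and the given sum is $\sum_j\Delta_jg_j$.
\end{proof}

\begin{prop}
Let $\sigma\in CS^a_{\A}$ and $\tau\in CS^b_{\A}$. Then $\tb\{\sigma,\tau\}_\theta\in\D^{a+b-1}$. Hence $\res_\theta\{\sigma,\tau\}_\theta=0$ if $a+b\in\Z$, and $\can_\theta\{\sigma,\tau\}_\theta=0$ if $a+b\notin\Z_n$.
\end{prop}

\begin{proof}
The families $(\sigma_l)$ and $(\tau_l)$ decrease rapidly in $CS^a_\C$ and $CS^b_\C$. So $f_l:=\sigma_{-l}\,T_{-l}\tau_l$ decreases rapidly in $CS^{a+b}_\C$. By \eqref{eq:star},
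\[
 \tb(\sigma\circ_\theta\tau)=\sum_l\tau_l\,T_l\sigma_{-l}=\sum_lT_lf_l,\qquad
 \tb(\tau\circ_\theta\sigma)=\sum_l\sigma_{-l}\,T_{-l}\tau_l=\sum_lf_l .
\]
Lemma \ref{lem:telescope} and Proposition \ref{prop:forms} give the result.
\end{proof}

For traces on all integer or all non--integer orders, the next statement is due to Ponge \cite{Po}.

\begin{prop}
Theorem \ref{thm:main} remains true without the assumptions that the traces be exotic, $\ell^1$--continuous or $\mathcal L^1$--continuous.
\end{prop}

\begin{proof}
Let $\mu$ be any linear form on $CS^m_\C$ which vanishes on $\D^m$, and put $c:=\mu(\one_0)$. We claim that
\begin{equation}
\label{eq:auto}
 \mu(h)=c\sum_kh(k)\qquad\text{for }h\in CS^s_\C,\quad s=m-N,\quad\Real s<-n .
\end{equation}
If $h$ decreases rapidly, this follows from Lemma \ref{lem:telescope} with $f_l=h(-l)\one_0$. In general, put $h_i:=p_{s,i}(E)h\in CS^{s-i}_\C$, so that $h_i-h_{i+1}=Eh_i/(s+n-i)$. Choose $g\in CS^s_\C$ asymptotic to $\sum_ih_i/(s+n-i)$, by cutting off the $i$--th term to $|k|>R_i$ with $R_i$ growing fast enough. Then $h-Eg$ decreases rapidly. Both sides of \eqref{eq:auto} vanish on $Eg\in\D^s$, which proves the claim.

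For $m\notin\Z_n$, \eqref{eq:auto} is all that the proof of Theorem \ref{thm:main} took from continuity. For $m\in\Z_n$ we need $\mu=0$ on $CS^{-n-1}_\C$, that is, $c=0$. By Lemma \ref{lem:euler}, $h:=E\langle k\rangle^{-n}$ lies in $\D^m\cap CS^{-n-1}_\C$, so $c\sum_kh(k)=0$. By \eqref{eq:E}, the sum of $h$ over the cube $[-R,R]^n$, for a positive integer $R$, telescopes to $2n(2R+1)^{n-1}$ positive terms. Each of them is at least $C_nR^{1-n}$ with $C_n>0$. Hence $\sum_kh(k)>0$, and $c=0$.
\end{proof}

\end{document}
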